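\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\title{Decay of correlations in random stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

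\begin{abstract}
We consider stable matchings on an arbitrary bipartite graph of maximum degree \(\Delta\), when every agent ranks its neighbours uniformly at random. We prove that, outside an event whose probability is exponentially small in \(r\), the stable partners of an agent are determined by the preferences within distance \(r\), however the market is continued further out. The correlation length is at most \(e^{O(\sqrt\Delta)}\), and the same bound holds for the total influence of all preference lists on a given agent. Regular trees show that both bounds are optimal up to the constant in the exponent. Thus the scale \(\Delta\approx\log^2 n\), found by Kanoria, Min and Qian for random graphs on \(n\) agents, limits the sensitivity of stable matchings on every graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Stable matchings were introduced by Gale and Shapley~\cite{GS}, and are the standard notion of equilibrium for two-sided markets without prices. They are global objects. One rejection can start a chain of rejections which crosses the whole market, and even when all preference lists are short, the partner of an agent can depend on preferences arbitrarily far away. For this reason, the local algorithms in~\cite{FKPS,HMV} aim only at matchings which are almost stable.

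With random preferences, one can ask whether such long-range dependence is typical. For the complete bipartite graph~\cite{Pi,KMP}, the outcome is indeed very sensitive: Ashlagi, Kanoria and Leshno~\cite{AKL} proved that one additional agent changes it drastically. Kanoria, Min and Qian~\cite{KMQ} asked which random markets behave in this way. For random graphs with \(n\) agents on each side and average degree \(d\), they showed that the effect is present when \(d\gg\log^2 n\) and absent when \(d\ll\log^2 n\); see also~\cite{PS}. For random graphs of bounded average degree, most agents have at most one stable partner~\cite{IM}, and the outcome is described by a recursion on a tree which forgets its boundary condition~\cite{AH}.

These results use the randomness of the graph, or its local resemblance to a tree. Markets which are organized by geography have many short cycles, and this matters: with localized preferences, the set of stable matchings can be large~\cite{RY}. Random stable matchings on grids were simulated in~\cite{Me}, and a one-dimensional model with correlated preferences was analyzed by means of cutpoints in~\cite{HLM}. As far as we know, it has remained open whether correlations decay on a general graph of bounded degree. The same question has been studied for maximum weight matchings with random weights~\cite{GNS,GGW}, where Lam and Sen~\cite{LS} treated locally tree-like graphs and graphs of maximum degree three. Here we answer it for stable matchings on all bipartite graphs, and we determine how the correlation length grows with the degree.

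\subsection{Stable matchings with random preferences}

A \emph{market} \(K\) is a finite simple bipartite graph in which each vertex has a strict order of preference on the edges containing it. The vertices are called \emph{agents}, and the two vertex classes are called \emph{sides}. Every agent prefers each of its edges to being unmatched. An edge \emph{blocks} a matching if both of its endpoints prefer it to what they get in the matching, and a matching is \emph{stable} if no edge blocks it.

For an agent \(o\), let \(\cS_o(K)\) be the list of all agents who are matched to \(o\) in some stable matching of \(K\), written in the order of preference of \(o\). The first and last entries of this list are the partners of \(o\) under the two versions of the deferred acceptance algorithm.

Let \(\Gamma\) be a finite bipartite graph. The \emph{random market} on \(\Gamma\) is obtained by giving the agents independent and uniformly distributed orders. We also use a version with \emph{participation probabilities} \((p_a)\). In this version each agent \(a\) is \emph{present} with probability \(p_a\), independently of everything else, and the market is induced by the agents who are present. When no participation probabilities are mentioned, all agents are present.

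\subsection{Locally determined agents}

Let \(G\) be a market, let \(o\) be an agent, and let \(B_r(o)\) be the market induced by the agents within graph distance \(r\) of \(o\). A market \(K\) \emph{agrees with \(G\) up to distance \(r\) from \(o\)} if it contains \(B_r(o)\), with the same preferences between the edges of \(B_r(o)\), and if the agents at distance less than \(r\) from \(o\) have no other edges in \(K\). Nothing is assumed about the degrees or the preferences in the rest of \(K\). We say that \(o\) is \emph{\(r\)-determined} in \(G\) if \(\cS_o(K)=\cS_o(G)\) for every such \(K\).

\subsection{Preliminary notation}

Throughout, \(\Delta\geq2\) is an upper bound on the degrees of \(\Gamma\), and
\begin{equation}\label{eq: xi}
    \xi\coloneqq e^{140\sqrt\Delta}.
\end{equation}
We have not tried to optimize the constant. If \(G\) is a random market and \(a\) is a vertex of \(\Gamma\), then \(G^{(a)}\) denotes the market in which the order of \(a\) is replaced by an independent copy. The markets in which \(a\) is made present and absent are denoted by \(G+a\) and \(G-a\).

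\subsection{Main results}

Our first theorem gives exponential decay of the influence of arbitrary boundary conditions, at every agent of every graph.

\begin{theorem}\label{thm: decay}
Let \(G\) be the random market on a bipartite graph of maximum degree at most \(\Delta\). For every agent \(o\) and every integer \(r\geq0\),
\begin{equation}\label{eq: decay}
    \PP\bigl(o\text{ is not \(r\)-determined in }G\bigr)\leq\xi e^{-r/\xi}.
\end{equation}
Moreover, let \(P_1\) and \(P_2\) be sets of agents with \(\dist(P_1,P_2)>2r\), and let \(F_i\) be a real function of \((\cS_a(G))_{a\in P_i}\). Then
\begin{equation}\label{eq: covariance}
    \bigl|\Cov(F_1,F_2)\bigr|\leq4\|F_1\|_\infty\|F_2\|_\infty\bigl(|P_1|+|P_2|\bigr)\,\xi e^{-r/\xi}.
\end{equation}
\end{theorem}

\begin{remark}
If there are \(n\) agents, then with probability at least \(1-1/n\) all of them are \(r\)-determined for \(r=\lceil\xi\log(\xi n^2)\rceil\). Hence, for fixed \(\Delta\), all agents can find their exact lists of stable partners after \(O(\log n)\) rounds of communication with their neighbours.
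\end{remark}

A ball of radius \(\xi\) may contain about \(\Delta^\xi\) agents. The next theorem shows that far fewer of them matter.

\begin{theorem}\label{thm: influence}
Let \(G\) be the random market on a bipartite graph of maximum degree at most \(\Delta\), with arbitrary participation probabilities, and let \(o\) be an agent with \(p_o=1\). Then
\begin{equation}\label{eq: influence lists}
    \sum_a\PP\bigl(\cS_o(G)\neq\cS_o(G^{(a)})\bigr)\leq\xi
\end{equation}
and
\begin{equation}\label{eq: influence entry}
    \sum_{a\neq o}\min(p_a,1-p_a)\,\PP\bigl(\cS_o(G+a)\neq\cS_o(G-a)\bigr)\leq\xi.
\end{equation}
\end{theorem}

\begin{remark}
By~\eqref{eq: influence lists}, if each order is resampled independently with probability \(\varepsilon\), then \(\cS_o\) changes with probability at most \(\varepsilon\xi\). By integrating~\eqref{eq: influence entry}, if some of the participation probabilities are each moved by at most \(\varepsilon\) within \([\delta,1-\delta]\), then the law of \(\cS_o\) changes by at most \(\varepsilon\xi/\delta\) in total variation. Since \(\xi=n^{o(1)}\) exactly when \(\Delta=o(\log^2n)\), this is a counterpart on arbitrary graphs of the weak competition regime of~\cite{KMQ}.
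\end{remark}

\begin{remark}
The bound~\eqref{eq: influence entry} says nothing about agents with \(p_a=1\). Theorem~\ref{thm: decay} bounds the distance at which the removal of such an agent is felt, but we do not know whether the factor \(\min(p_a,1-p_a)\) can be dropped from~\eqref{eq: influence entry}.
\end{remark}

Our last theorem shows that \(\xi\) cannot be replaced by \(e^{o(\sqrt\Delta)}\) in either~\eqref{eq: decay} or~\eqref{eq: influence lists}.

\begin{theorem}\label{thm: tree}
Let \(G_r\) be the random market on the ball of radius \(r\) around a vertex \(o\) of the \(\Delta\)-regular tree. Then
\begin{equation}\label{eq: tree decay}
    \liminf_{r\to\infty}\PP\bigl(o\text{ is not \(r\)-determined in }G_r\bigr)^{1/r}\geq1-4\sqrt\Delta\,e^{-\sqrt\Delta}
\end{equation}
and
\begin{equation}\label{eq: tree influence}
    \liminf_{r\to\infty}\sum_a\PP\bigl(\cS_o(G_r)\neq\cS_o(G_r^{(a)})\bigr)\geq\frac{e^{\sqrt\Delta}}{6\Delta^2}.
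\end{equation}
\end{theorem}

\begin{remark}
The upper bounds rest on two estimates. The first comes from a conservation law. The expected effects on \(o\) of the edges at an agent add up to zero, except for the contribution of the event that this agent has a single option, and that contribution has a definite sign. The second estimate says that agents with a single option carry a fraction \(e^{-O(\sqrt\Delta)}\) of all influence. To prove it, we follow the alternating path on which two stable matchings differ. If all agents on the path have \(\kappa\) or more options, then each step has probability about \(\kappa^{-2}\). For \(\kappa\) a large multiple of \(\sqrt\Delta\), the path therefore soon meets an agent with fewer options, and all but one of these can be removed at a cost of \(e^{-O(\kappa)}\).
\end{remark}

\begin{remark}
We borrow several general techniques. Comparing two configurations through the components of their union, and estimating these components by counting paths, is a familiar method; see~\cite{vdB} for the monomer-dimer model and~\cite{Fo} for lattice gauge theory. Comparing two kinds of pivotality by a local modification goes back to Aizenman and Grimmett~\cite{AG}, and our use of exponential weights follows Combes and Thomas~\cite{CT}. The deterministic facts in Section~\ref{sec: preliminaries} are classical.
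\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec: preliminaries} collects the deterministic facts and fixes the notation. The conservation law is proved in Section~\ref{sec: single}. In Section~\ref{sec: few}, we compare agents with few options to agents with a single option. Section~\ref{sec: paths} contains the expansion along alternating paths. In Section~\ref{sec: pivotal}, we sum this expansion and obtain the main estimate, Proposition~\ref{prop: main}. Theorems~\ref{thm: decay} and~\ref{thm: influence} are deduced from it in Sections~\ref{sec: boundary} and~\ref{sec: influence}, and Theorem~\ref{thm: tree} is proved in Section~\ref{sec: tree}.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Costs}

We describe the order of an agent \(a\) by distinct \emph{costs} \(X_{a,e}\in(0,1)\), one for each edge \(e\ni a\), where a lower cost is preferred. In a random market, all costs are independent and uniform on \((0,1)\). The cost \(x_a(M)\) of \(a\) in a matching \(M\) is \(X_{a,e}\) if \(a\in e\in M\), and is \(1\) if \(a\) is unmatched. Put
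\begin{equation*}
    b_a(K)\coloneqq\min\bigl\{x_a(M)\colon M\text{ is a stable matching of }K\bigr\}.
\end{equation*}
We use the following theorem of Gale and Shapley~\cite{GS}. For each side of a market \(K\), there is a stable matching \(M\) with \(x_a(M)=b_a(K)\) for all agents \(a\) on that side. It is called the \emph{optimal} stable matching for that side.

We write \(K-a\) and \(K-e\) for the markets obtained by deleting an agent or an edge. The market obtained by deleting all edges \(e\ni a\) with \(X_{a,e}\geq t\) is denoted by \(K[a<t]\).

\subsection{Unmatched agents}

The following lemma is well known~\cite{MW,GSo}. We include its proof, since the path which appears there is the subject of Section~\ref{sec: paths}.

\begin{lemma}\label{lem: one agent}
All stable matchings of a market \(K\) have the same set \(U(K)\) of unmatched agents. For every agent \(a\), the sets \(U(K)\) and \(U(K-a)\) differ in exactly one agent \(z\). If \(z\) is on the side of \(a\), then \(z\in U(K)\), and otherwise \(z\in U(K-a)\).
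\end{lemma}

\begin{proof}
Let \(M\) be stable in \(K\), and let \(M'\) be stable in \(K'\), where \(K'\) is \(K\) or \(K-a\). The components of the symmetric difference of \(M\) and \(M'\) are alternating paths and cycles. Suppose that one of them is a path \(u_0,\ldots,u_\ell\) contained in \(K'\). In the matching which does not contain \(u_0u_1\), the agent \(u_0\) is unmatched. Since this edge does not block, \(u_1\) prefers \(u_1u_2\) to it. Repeating the argument, every \(u_i\) has a next edge on the path, which it prefers to the previous one. This is impossible for \(i=\ell\).

For \(K'=K\), it follows that there are no paths, which is the first claim. Let \(K'=K-a\). If \(a\in U(K)\), there are again no paths, and \(z=a\). Otherwise there is exactly one path. It starts at \(a\) with an edge of \(M\), and \(z\) is its other endpoint. The last claim follows by considering the parity of its length.
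\end{proof}

The next three facts are immediate from the definition of stability.

\begin{lemma}\label{lem: elementary}
Let \(K\) be a market.
\begin{enumerate}[label=(\roman*)]
    \item If \(a\in U(K)\), then \(U(K)=U(K-a)\cup\{a\}\).
    \item If the edge \(ac\) belongs to a stable matching, then \(U(K)=U(K-a-c)\).
    \item If \(ac\) is the first choice of both \(a\) and \(c\), then the stable matchings of \(K\) are obtained by adding \(ac\) to the stable matchings of \(K-a-c\).
\end{enumerate}
\end{lemma}

\subsection{Available edges}

We say that an edge \(e=ac\) of \(K\) is \emph{available} to \(a\) if
\begin{equation*}
    X_{c,e}<b_c(K-a).
\end{equation*}
This condition does not involve the costs of \(a\), and is not affected by deleting other edges at \(a\). The following lemma is a form of the truncation argument used in~\cite{KMP,IM}.

\begin{lemma}\label{lem: available}
Let \(a\) be an agent of a market \(K\), and let \(t\in(0,1]\).
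\begin{enumerate}[label=(\roman*)]
    \item The number \(b_a(K)\) is the least cost \(X_{a,e}\) of an edge available to \(a\), and is \(1\) if there is no such edge.
    \item The agent \(a\) is matched in \(K[a<t]\) if and only if \(b_a(K)<t\). In this case \(U(K[a<t])=U(K)\).
    \item If \(a\in U(K)\), then \(b_c(K)=b_c(K-a)\) for all \(c\) on the side opposite to \(a\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(a\in U(K)\), then each stable matching \(M\) of \(K\) is stable in \(K-a\). Hence every edge \(e=ac\) satisfies \(X_{c,e}\geq x_c(M)\geq b_c(K-a)\), and is not available to \(a\). Conversely, if no edge is available to \(a\), then the stable matching of \(K-a\) which is optimal for the side opposite to \(a\) is stable in \(K\). This proves~(iii), and shows that \(a\) is unmatched if and only if no edge is available to it.

A matching in which \(a\) has cost less than \(t\) is stable in \(K\) if and only if it is stable in \(K[a<t]\). This gives~(ii). Applying the first paragraph to \(K[a<t]\), we find that \(b_a(K)<t\) if and only if some available edge has cost less than \(t\), which is~(i).
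\end{proof}

\subsection{Notation and standing assumptions}\label{sec: standing}

We use the constants
\begin{equation}\label{eq: constants}
    \kappa\coloneqq10\sqrt\Delta,\qquad\theta\coloneqq1/\kappa,\qquad\Lambda\coloneqq240\,\Delta^7e^{5\kappa+10}.
\end{equation}
Since \(\Delta\geq2\) and \(\log\Delta\leq\frac34\sqrt\Delta\), we have
\begin{equation}\label{eq: Lambda and xi}
    20\,\Delta^3\Lambda^2\leq\xi.
\end{equation}

In Sections~\ref{sec: single}--\ref{sec: pivotal}, \(G\) is the random market on a connected graph \(\Gamma\) with participation probabilities \((p_a)\), and \(o\) is a fixed agent with \(p_o=1\). Costs are sampled for all edges of \(\Gamma\). We write \(|a|\) for the distance from \(o\) to \(a\) in \(\Gamma\), and \(a\sim c\) for adjacency in \(\Gamma\). For a market \(K\) containing \(o\), put
\begin{equation*}
    f(K)\coloneqq\one\bigl[o\in U(K)\bigr].
\end{equation*}
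An agent \(a\neq o\) is \emph{pivotal} in \(K\) if \(f(K)\neq f(K-a)\). By Lemma~\ref{lem: one agent}, a pivotal agent \(a\) is matched, and \(U(K)\) and \(U(K-a)\) then differ only in \(o\). The same lemma gives
\begin{equation}\label{eq: monotone}
    (-1)^{|a|}\bigl(f(K)-f(K-a)\bigr)\geq0
\end{equation}
for every \(a\neq o\) and every market \(K\) on a subgraph of \(\Gamma\).

For \(a\neq o\) and for \(|v|\geq2\), define
\begin{align*}
    \rho(a)&\coloneqq\PP\bigl(a\text{ is present, is pivotal in \(G\), and has exactly one available edge}\bigr),\\
    I(v)&\coloneqq\PP\bigl(v\text{ is pivotal in }G+v\bigr),\\
    J(v)&\coloneqq\sum_{w,w'\sim v}\PP\bigl(v,w,w'\text{ are present, \(w'\) is pivotal in \(G-v\), and \(w\) is not}\bigr).
\end{align*}

\section{Agents with a single available edge}\label{sec: single}

This section contains the conservation law, which we use through the following inequality.

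\begin{proposition}\label{prop: conservation}
Let \(0<\lambda\leq1/10\), and put \(R\coloneqq\sum_{a\neq o}e^{\lambda|a|}\rho(a)\). Then
\begin{equation*}
    R\leq2\Delta+\lambda R+\lambda\sum_{|v|\geq2}e^{\lambda|v|}J(v).
\end{equation*}
\end{proposition}

For an edge \(e\) of \(\Gamma\), let \(D_e\coloneqq\EE[f(G)-f(G-e)]\), where \(G-e=G\) if an endpoint of \(e\) is absent.

\begin{lemma}\label{lem: divergence}
For every \(a\neq o\),
\begin{equation}\label{eq: divergence}
    \sum_{e\ni a}D_e=(-1)^{|a|}\rho(a).
\end{equation}
If \(|a|\geq2\), then in addition
\begin{equation}\label{eq: flux}
    \sum_{e\ni a}|D_e|\leq\rho(a)+J(a)\qquad\text{and}\qquad\PP\bigl(f(G)\neq f(G^{(a)})\bigr)\leq J(a).
\end{equation}
\end{lemma}

\begin{proof}
Condition on everything except the costs of \(a\), and assume that \(a\) is present. This determines the set \(A\) of edges available to \(a\). For \(e=ac\in A\), put \(\varphi(e)\coloneqq f(G-a-c)\) if \(c\neq o\), and \(\varphi(e)\coloneqq0\) if \(c=o\). By Lemmas~\ref{lem: elementary} and~\ref{lem: available}(i), \(f(G)\) is the value of \(\varphi\) at the edge of \(A\) which \(a\) likes best, or is \(f(G-a)\) if \(A\) is empty. The same holds for \(f(G-e)\), with \(A\smallsetminus\{e\}\) in place of \(A\).

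Hence \(f(G)-f(G-e)\) vanishes for \(e\ni a\) unless \(e\) is the best edge \(e'\) of \(A\). If \(|A|=1\), then the difference for \(e=e'\) equals \(f(G)-f(G-a)\). If \(|A|\geq2\), then it equals \(\varphi(e')-\varphi(e'')\), where \(e''\) is the second best edge of \(A\). The latter quantity has conditional mean zero, because \(a\) orders \(A\) uniformly at random. Together with~\eqref{eq: monotone}, this proves~\eqref{eq: divergence}.

If \(|a|\geq2\) and \(\varphi\) is not constant on \(A\), then \(a\) has one neighbour which is pivotal in \(G-a\) and one which is not. This has probability at most \(J(a)\), and both inequalities in~\eqref{eq: flux} follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: conservation}]
By~\eqref{eq: divergence},
\begin{equation*}
    R=\sum_{a\neq o}(-1)^{|a|}e^{\lambda|a|}\sum_{e\ni a}D_e.
\end{equation*}
Each edge at \(o\) contributes at most \(e^\lambda\leq2\) to this sum. Every other edge \(e\) joins an agent \(v\) with \(|v|\geq2\) to an agent at distance \(|v|-1\) from \(o\). The two terms containing \(D_e\) have opposite signs, so together they contribute at most
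\begin{equation*}
    \bigl(e^{\lambda|v|}-e^{\lambda(|v|-1)}\bigr)|D_e|\leq\lambda e^{\lambda|v|}|D_e|.
\end{equation*}
It remains to sum over \(e\) and apply~\eqref{eq: flux}.
\end{proof}

\section{The probability of an agent having few options}\label{sec: few}

Given \(G-a\), the expected number of edges available to \(a\) is the sum of \(b_u(G-a)\) over the present neighbours \(u\) of \(a\). For \(|a|\geq2\) and \(c\sim a\), let \(N_{a,c}\) be the event that \(a\) and \(c\) are present, that \(c\) is pivotal in \(G-a\), and that
\begin{equation}\label{eq: few}
    \sum_ub_u(G-a)\leq\kappa+2,
\end{equation}
where \(u\) ranges over the present neighbours of \(a\) other than \(c\).

\begin{proposition}\label{prop: few}
For \(|a|\geq2\) and \(c\sim a\),
\begin{equation*}
    \PP(N_{a,c})\leq\Delta e^{5\kappa+10}\rho(a)+\Delta^3\sum_{u\sim a}\rho(u).
\end{equation*}
\end{proposition}

For the rest of this section we condition on the set of present agents, which we assume to contain \(a\) and \(c\). The letter \(u\) denotes a present neighbour of \(a\) other than \(c\), and \(b_u\coloneqq b_u(G-a)\). Note that \(u\neq o\). Let \(E\) be the event that \(N_{a,c}\) holds and that every such \(u\) is matched in \(G-a\). We first show that on \(E\), the numbers \(b_u\) are seldom close to \(1\).

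\begin{lemma}\label{lem: scaling}
For every \(u\), we have \(\EE[-\log(1-b_u)\one_E]\leq5\,\EE[b_u\one_E]\).
\end{lemma}

\begin{proof}
Put \(H_1\coloneqq G-a\) and \(H_2\coloneqq G-a-c\), and let \(M_i\) be the stable matching of \(H_i\) which is optimal for the side of \(u\). On \(E\), the agent \(u\) is matched in \(H_1\), and also in \(H_2\) because \(c\) is pivotal. Let \(e_i\) be the edge of \(u\) in \(M_i\). For \(\mu\in(0,1]\), let \(T_\mu\) be the map on \(E\) which multiplies \(X_{u,e}\) by \(\mu\) for each \(e\in\{e_1,e_2\}\).

This map does not enlarge the set of edges which \(u\) prefers to \(e_i\). Hence \(M_1\) and \(M_2\) remain stable, the sets \(U(H_i)\) are unchanged, and no term in~\eqref{eq: few} increases. Thus \(T_\mu(E)\subseteq E\), up to the null set where costs coincide. The edges available to \(u\) in \(H_i\) do not depend on the costs of \(u\), so \(e_i\) is still the best of them. It follows that \(T_\mu\) multiplies \(b_u\) by \(\mu\), that it is injective, and that \(\PP(T_\mu(B))\geq\mu^2\PP(B)\) for every event \(B\subseteq E\).

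For \(s\in(0,1)\), put \(B_s\coloneqq E\cap\{b_u>s\}\). For \(j\geq0\), the image of \(B_s\) under \(T_{s^j}\) lies in \(E\cap\{s^{j+1}<b_u\leq s^j\}\). These events are disjoint, and hence
\begin{equation*}
    \EE[b_u\one_E]\geq\sum_{j\geq0}s^{3j+1}\,\PP(B_s)\geq\frac{s}{3(1-s)}\,\PP(B_s).
\end{equation*}
We conclude that
\begin{equation*}
    \EE[-\log(1-b_u)\one_E]=\int_0^1\frac{\PP(B_s)}{1-s}\,ds
    \leq2\int_0^{1/2}\PP(B_s)\,ds+\EE[b_u\one_E]\int_{1/2}^1\frac3s\,ds,
\end{equation*}
and the right-hand side is at most \((2+3\log2)\,\EE[b_u\one_E]\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: few}]
Suppose that \(E\) holds, that \(ac\) is the first choice of \(c\), and that \(X_{u,au}>b_u\) for all \(u\). Then \(ac\) is the only edge available to \(a\), and \(f(G)=f(G-a-c)\neq f(G-a)\). The event \(E\) and the numbers \(b_u\) depend on the costs of \(c\) only through the order of \(c\) in \(G-a\), and the position of \(ac\) in the order of \(c\) is independent of this. By Jensen's inequality, Lemma~\ref{lem: scaling} and~\eqref{eq: few}, we therefore get
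\begin{equation}\label{eq: first case}
    \rho(a)\geq\frac1\Delta\,\EE\Bigl[\one_E\prod_u(1-b_u)\Bigr]\geq\frac1\Delta\,e^{-5(\kappa+2)}\,\PP(E).
\end{equation}

Next, let \(E_u\) be the event that \(c\) is pivotal in \(G-a\) and \(u\in U(G-a)\). It depends only on the orders in \(G-a\). Independently of these orders, and with probability at least \(\Delta^{-3}\), the agent \(a\) ranks \(au\) first and \(ac\) second, while \(c\) ranks \(ac\) first. Suppose that this happens and that \(E_u\) holds. Then \(au\) is available to \(a\), so it belongs to a stable matching of \(G\), and
\begin{equation*}
    f(G)=f(G-a-u)=f(G-a).
\end{equation*}
Let \(G'\) be obtained from \(G\) by deleting the edge \(au\). By Lemma~\ref{lem: elementary}(iii), \(U(G')=U(G-a-c)\), and this set contains \(u\) because \(c\) is pivotal in \(G-a\). So \(u\) is matched in \(G\) but not in \(G'\), which means that \(au\) is the only edge available to \(u\). Moreover,
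\begin{equation*}
    f(G-u)=f(G')=f(G-a-c)\neq f(G-a)=f(G).
\end{equation*}
Hence \(\PP(E_u)\leq\Delta^3\rho(u)\). Since \(N_{a,c}\subseteq E\cup\bigcup_uE_u\), this and~\eqref{eq: first case} give the claim, first conditionally on the set of present agents, and then after averaging over this set.
\end{proof}

\section{Alternating paths}\label{sec: paths}

In this section, \(H\) is the random market on a fixed subgraph of \(\Gamma\) containing \(o\). We fix an agent \(a_1\neq o\) of \(H\) and a set \(W\), which is either empty or consists of one agent \(w\notin\{a_1,o\}\) on the side of \(a_1\).

\begin{definition}
A self-avoiding path \(\gamma=(a_1,\ldots,a_k)\) in \(H-W\), with \(k\geq1\), is \emph{admissible} if \(|a_i|\geq2\) for all \(i<k\). We write \(e_i\coloneqq a_ia_{i+1}\), and we write \(\gamma c\) for the path extended by an agent \(c\). Further, we let
\begin{equation*}
    \Pi(\gamma)\coloneqq\{e_i\colon1\leq i\leq k-2,\ i\equiv k\ (\mathrm{mod}\ 2)\},\qquad
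    H_\gamma\coloneqq\begin{cases}H-W&\text{if \(k\) is odd,}\\H-a_1&\text{if \(k\) is even.}\end{cases}
\end{equation*}
An edge is \emph{cheap} if both of its costs are less than \(\theta\).
\end{definition}

Thus \(\Pi(\gamma)\) is a perfect matching of those agents among \(a_1,\ldots,a_{k-1}\) which belong to \(H_\gamma\). If \(\gamma c\) is admissible, let \(\cN(\gamma,c)\) be the event that all edges of \(\Pi(\gamma)\) are cheap, that \(c\) is pivotal in \(H_\gamma-a_k\), and that
\begin{equation*}
    \sum_ub_u(H_\gamma-a_k)\leq\kappa+1,
\end{equation*}
where \(u\) ranges over the neighbours of \(a_k\) in \(H_\gamma\) other than \(c\).

\begin{proposition}\label{prop: expansion}
The probability that \(a_1\) is pivotal in both \(H\) and \(H-W\) is at most
\begin{equation*}
    \kappa\sum_{\gamma\colon|a_k|=1}(2\theta^2)^{k-1}+\kappa\sum_{\gamma,c}\frac{(2\theta)^{k-1}}{(1-\theta)^k}\,\PP\bigl(\cN(\gamma,c)\bigr).
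\end{equation*}
Here \(\gamma=(a_1,\ldots,a_k)\) ranges over the admissible paths of all lengths, and in the second sum \(\gamma c\) is also required to be admissible.
\end{proposition}

The proof uses three lemmas. For an admissible path \(\gamma=(a_1,\ldots,a_k)\) and for \(t\in(0,1)^{k-1}\), let \(H(\gamma,t)\) be obtained from \(H\) by deleting \(e_1,\ldots,e_{k-1}\) and, for each \(i<k\), all edges \(e\ni a_i\) with \(X_{a_i,e}\geq t_i\). Let \(\cE(\gamma,t)\) be the event that, in each of the markets \(H(\gamma,t)\) and \(H(\gamma,t)-W\), the agents \(a_1,\ldots,a_{k-1}\) are unmatched and \(a_k\) is pivotal. This event does not involve the costs of \(e_1,\ldots,e_{k-1}\). For \(k=1\), it is the event in the proposition.

The first lemma extends the path by one step.

\begin{lemma}\label{lem: extension}
Suppose that \(\cE(\gamma,t)\) holds and that \(a\coloneqq a_k\) satisfies \(|a|\geq2\). Put \(K\coloneqq H(\gamma,t)\) and \(s\coloneqq b_a(K)\), and let \(e=ac\) be the edge with \(X_{a,e}=s\). Then \(\gamma c\) is admissible, \(\cE(\gamma c,(t,s))\) holds, and
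\begin{equation*}
    X_{c,e}<b_c\bigl(H(\gamma c,(t,s))\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
The edge \(e\) exists, because a pivotal agent is matched. We first show that \(b_a(K-W)=s\). Suppose not, so that \(W=\{w\}\), and choose \(s'\) strictly between \(b_a(K)\) and \(b_a(K-w)\). By Lemma~\ref{lem: available}(ii), \(a\) is matched in exactly one of the markets \(K[a<s']\) and \(K[a<s']-w\). By Lemma~\ref{lem: one agent}, \(f\) therefore takes the same value on both of them. On the other hand, for \(L\in\{K,K-w\}\), the value \(f(L[a<s'])\) equals \(f(L)\) if \(a\) is matched in \(L[a<s']\), and equals \(f(L-a)\) otherwise. Since \(a\) is pivotal in both \(K\) and \(K-w\), it follows from~\eqref{eq: monotone} that
\begin{equation*}
    f(K)=f(K-w)\neq f(K-a)=f(K-w-a).
\end{equation*}
This is a contradiction.

So \(e\) belongs to a stable matching of \(L\) for each \(L\in\{K,K-W\}\). In particular, \(c\) is neither in \(W\) nor among the unmatched agents \(a_1,\ldots,a_{k-1}\), and hence \(\gamma c\) is admissible. Put \(L'\coloneqq L[a<s]\). The agent \(a\) is unmatched in \(L'\). If we remove \(e\) from a stable matching of \(L\) which contains it, we get a stable matching of \(L'-c\). Therefore
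\begin{equation*}
    U(L')=U(L-a)\cup\{a\}\qquad\text{and}\qquad U(L'-c)=U(L)\cup\{a\}.
\end{equation*}
The sets \(U(L)\) and \(U(L-a)\) differ exactly in \(o\). Hence \(a_1,\ldots,a_k\) are unmatched in \(L'\), and \(c\) is pivotal in \(L'\). Since \(K[a<s]=H(\gamma c,(t,s))\), the event \(\cE(\gamma c,(t,s))\) holds. Finally, parts~(i) and~(iii) of Lemma~\ref{lem: available} give \(X_{c,e}<b_c(K-a)=b_c(K[a<s])\).
\end{proof}

Let \(\gamma c\) be admissible, and keep the notation \(a=a_k\) and \(K=H(\gamma,t)\). Consider the markets
\begin{equation}\label{eq: four markets}
    K-a,\qquad K-a-c,\qquad K-W-a,\qquad K-W-a-c.
\end{equation}
Let \(\cE^\circ\) be the event that \(a_1,\ldots,a_{k-1}\) are unmatched in all of them, and that \(c\) is pivotal in both \(K-a\) and \(K-W-a\). For a neighbour \(u\) of \(a\) in \(H\) other than \(a_{k-1}\) and \(c\), let \(y_u\) be the largest value of \(b_u\) over those markets in~\eqref{eq: four markets} which contain \(u\). If \(u=a_i\), we replace this value by its minimum with \(t_i\). Put
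\begin{equation*}
    Y\coloneqq\sum_uy_u\qquad\text{and}\qquad Q(\gamma,c,t)\coloneqq\PP\bigl(\cE^\circ\cap\{Y\leq\kappa\}\bigr).
\end{equation*}
Finally, define
\begin{equation*}
    Z(\gamma,t)\coloneqq\begin{cases}\PP\bigl(\cE(\gamma,t)\bigr)&\text{if }k=1,\\[2pt]
    \EE\bigl[b_{a_k}(H(\gamma,t))\,\one_{\cE(\gamma,t)}\bigr]&\text{if }k\geq2.\end{cases}
\end{equation*}

\begin{lemma}\label{lem: step}
Let \(\gamma=(a_1,\ldots,a_k)\) be admissible, with \(|a_k|\geq2\). Put \(\alpha_1\coloneqq2\), and \(\alpha_k\coloneqq2\theta\) for \(k\geq2\). Then
\begin{equation*}
    Z(\gamma,t)\leq\sum_{c\colon\gamma c\text{ admissible}}\Bigl(Q(\gamma,c,t)+\alpha_k\int_0^\theta Z\bigl(\gamma c,(t,s)\bigr)\,ds\Bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Let \(\omega(s)\coloneqq1\) if \(k=1\), and \(\omega(s)\coloneqq s\) if \(k\geq2\). We apply Lemma~\ref{lem: extension}, sum over the possible agents \(c\), and integrate over the two costs of the edge \(ac\). This gives
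\begin{equation}\label{eq: one step}
    Z(\gamma,t)\leq\sum_c\int_0^1\omega(s)\,Z\bigl(\gamma c,(t,s)\bigr)\,ds.
\end{equation}

Fix \(c\) and \(s\), and put \(K'\coloneqq H(\gamma c,(t,s))\). Recall that the removal of a pivotal agent changes the set of unmatched agents only in \(o\). Hence, by Lemma~\ref{lem: elementary}(i), the event \(\cE(\gamma c,(t,s))\) holds if and only if \(\cE^\circ\) holds and \(a\) is unmatched in each of \(K'\), \(K'-c\), \(K'-W\) and \(K'-W-c\). By Lemma~\ref{lem: available}(i), the second condition says that there is no \(u\) with \(X_{a,au}<s\) and \(X_{u,au}<y_u\). When it holds, Lemma~\ref{lem: available}(iii) gives \(b_c(K')=b_c(K-a)\). The markets in~\eqref{eq: four markets} are independent of the costs of the edges at \(a\), and so
\begin{equation}\label{eq: product}
    Z\bigl(\gamma c,(t,s)\bigr)=\EE\bigl[\one_{\cE^\circ}\,b_c(K-a)\,g(s)\bigr],\qquad\text{where }g(s)\coloneqq\prod_u(1-sy_u).
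\end{equation}

The event \(\{Y\leq\kappa\}\) contributes at most \(Q(\gamma,c,t)\) to the integral in~\eqref{eq: one step}. Suppose instead that \(Y>\kappa\). Since \(1-(s+s')y\leq(1-sy)(1-s'y)\), we have \(g(s+s')\leq e^{-\kappa s'}g(s)\) whenever \(s,s'\geq0\) and \(s+s'\leq1\). Therefore
\begin{equation*}
    \int_0^1g(s)\,ds\leq\frac1{1-e^{-1}}\int_0^\theta g(s)\,ds
    \quad\text{and}\quad
    \int_0^1s\,g(s)\,ds=\int_0^1\!\!\int_s^1g(s')\,ds'\,ds\leq\theta\int_0^1g(s)\,ds.
\end{equation*}
Hence \(\int_0^1\omega g\leq\alpha_k\int_0^\theta g\) on \(\{Y>\kappa\}\), and a second application of~\eqref{eq: product} completes the proof.
\end{proof}

The third lemma puts the path back into the market, by matching its agents along every other edge.

\begin{lemma}\label{lem: pairing}
If \(\gamma=(a_1,\ldots,a_k)\) and \(\gamma c\) is admissible, then
\begin{equation*}
    \int_{(0,\theta)^{k-1}}Q(\gamma,c,t)\,dt\leq(1-\theta)^{-k}\,\PP\bigl(\cN(\gamma,c)\bigr).
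\end{equation*}
\end{lemma}

\begin{proof}
Fix \(t\in(0,\theta)^{k-1}\), and suppose that \(\cE^\circ\) holds and \(Y\leq\kappa\). These conditions do not involve the costs of the edges of \(\gamma\). Suppose also that every agent \(a_i\) covered by \(\Pi\coloneqq\Pi(\gamma)\) has cost \(t_i\) for its edge in \(\Pi\), and that the other edges of \(\gamma\) in \(H_\gamma-a\) have both costs greater than \(\theta\). We claim that \(\cN(\gamma,c)\) holds.

Let \(L\coloneqq K-W-a\) if \(k\) is odd, and \(L\coloneqq K-a\) if \(k\) is even. A stable matching \(M\) of \(L\) leaves \(a_1,\ldots,a_{k-1}\) unmatched, so \(M\cup\Pi\) is a matching of \(H_\gamma-a\). An edge of \(L\) does not block it, since no agent has a higher cost in \(M\cup\Pi\) than in \(M\). Every other edge of \(H_\gamma-a\) has an endpoint \(a_i\), with \(i<k\), whose cost for it is at least \(t_i\). So \(M\cup\Pi\) is stable in \(H_\gamma-a\). In the same way, adding \(\Pi\) to a stable matching of \(L-c\) gives a stable matching of \(H_\gamma-a-c\). It follows that \(c\) is pivotal in \(H_\gamma-a\).

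If we take \(M\) to be optimal for the side of \(c\), we also see that \(b_u(H_\gamma-a)\leq y_u\) for all neighbours \(u\) of \(a\) in \(H_\gamma\) other than \(a_{k-1}\) and \(c\). Here we use that \(y_u=t_i\) on \(\cE^\circ\) when \(u=a_i\). The agent \(a_{k-1}\) adds at most \(1\) to the sum, and the claim follows.

At most \(k/2\) edges were required to have both costs greater than \(\theta\), which has probability at least \((1-\theta)^k\). Integrating over the costs of the edges in \(\Pi\) now gives the lemma. When \(k\) is even, the variable \(t_1\) is not one of these costs. In this case we apply the argument for each fixed \(t_1\), and the remaining integral contributes a factor \(\theta\leq1\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: expansion}]
Start from the path \((a_1)\), and apply Lemma~\ref{lem: step} repeatedly. When a path reaches an agent \(a_k\) with \(|a_k|=1\), use the bound \(Z\leq1\) instead. The procedure terminates because the paths are self-avoiding. Since \(\alpha_1\cdots\alpha_{k-1}\leq\kappa(2\theta)^{k-1}\), the probability in question is at most
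\begin{equation*}
    \kappa\sum_{\gamma\colon|a_k|=1}(2\theta)^{k-1}\theta^{k-1}+\kappa\sum_{\gamma,c}(2\theta)^{k-1}\int_{(0,\theta)^{k-1}}Q(\gamma,c,t)\,dt.
\end{equation*}
Lemma~\ref{lem: pairing} completes the proof.
\end{proof}

\section{The probability of an agent being pivotal}\label{sec: pivotal}

We now combine the three preceding sections into the estimate from which Theorems~\ref{thm: decay} and~\ref{thm: influence} follow.

\begin{proposition}\label{prop: main}
With \(\Lambda\) as in~\eqref{eq: constants},
\begin{equation*}
    \sum_{|v|\geq2}e^{|v|/\Lambda}\bigl(J(v)+\min(p_v,1-p_v)\,I(v)\bigr)\leq2\Delta\Lambda.
\end{equation*}
\end{proposition}

To sum over paths, we need to know that conditioning on \(N_{a,c}\) does not create many cheap edges.

\begin{lemma}\label{lem: counting}
Let \(|a|\geq2\), \(c\sim a\) and \(k\geq1\). Then
\begin{equation*}
    \sum_\gamma\PP\bigl(N_{a,c}\cap\{\text{all edges of \(\Pi(\gamma)\) are cheap}\}\bigr)\leq\sqrt\Delta\,(3\Delta)^{(k-1)/2}\,\PP(N_{a,c}),
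\end{equation*}
where the sum is over all self-avoiding paths \(\gamma=(a_1,\ldots,a_k)\) in \(\Gamma\) with \(a_k=a\).
\end{lemma}

\begin{proof}
On \(N_{a,c}\), let \(M_1\) and \(M_2\) be the stable matchings of \(G-a\) and \(G-a-c\) which are optimal for the side of \(c\). If we raise the costs of some edges outside \(M_1\cup M_2\), then both matchings remain stable, and so \(N_{a,c}\) still holds.

Fix \(\gamma\), and put \(j\coloneqq|\Pi(\gamma)|=\lfloor(k-1)/2\rfloor\). Let \(V\) be the set of the \(2j\) agents covered by \(\Pi(\gamma)\). For \(\Pi'\subseteq\Pi(\gamma)\), let \(B(\gamma,\Pi')\) be the event that \(N_{a,c}\) holds, that each agent in \(V\) lies on at most two cheap edges, and that all edges of \(\Pi(\gamma)\smallsetminus\Pi'\) are cheap.

Let \(F\) be a set of edges meeting \(V\). Consider the event that \(N_{a,c}\) holds, that all edges of \(\Pi(\gamma)\) are cheap, and that \(F\) is the set of cheap edges which meet \(V\) and lie outside \(M_1\cup M_2\). If we apply the increasing affine bijection from \((0,\theta)\) to \((\theta,1)\) to both costs of each edge in \(F\), this event is mapped injectively into \(B(\gamma,\Pi(\gamma)\cap F)\). Its probability is therefore at most \(\eta^{|F|}\PP(B(\gamma,\Pi(\gamma)\cap F))\), where \(\eta\coloneqq\theta^2/(1-\theta)^2\). At most \(2j\Delta\) edges meet \(V\). Summing over \(F\) and \(\gamma\), we bound the sum in the lemma by
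\begin{equation*}
    (1+\eta)^{2j\Delta}\,\EE\Bigl[\sum_\gamma\sum_{\Pi'\subseteq\Pi(\gamma)}\eta^{|\Pi'|}\one_{B(\gamma,\Pi')}\Bigr].
\end{equation*}

For a fixed configuration in \(N_{a,c}\), we build \(\gamma\) backwards from \(a\). An edge outside \(\Pi(\gamma)\) can be chosen in at most \(\Delta\) ways. An edge of \(\Pi'\) can be chosen in at most \(\Delta\) ways and has weight \(\eta\). An edge of \(\Pi(\gamma)\smallsetminus\Pi'\) can be chosen in at most two ways if the indicator is to be non-zero. So the double sum is at most \(\Delta^{k-1-j}(2+\Delta\eta)^j\). Since \(\Delta\eta\leq1/80\), we have \((1+\eta)^{2\Delta}(2+\Delta\eta)\leq3\). The lemma follows, because \(\Delta^{k-1-j}3^j\leq\sqrt\Delta\,(3\Delta)^{(k-1)/2}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: main}]
Put \(\lambda\coloneqq1/\Lambda\). Let \(S\) be the sum in the proposition, and let \(R\) be as in Proposition~\ref{prop: conservation}. For \(a_1\neq o\), define
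\begin{equation*}
    \Phi(a_1)\coloneqq\kappa\sum_{\gamma\colon|a_k|=1}(2\theta^2)^{k-1}
    +\kappa\Delta^2\sum_{\gamma\colon|a_k|\geq2}\ \sum_{c\sim a_k}\frac{(2\theta)^{k-1}}{(1-\theta)^k}\,\PP\bigl(N_{a_k,c}\cap\{\Pi(\gamma)\text{ is cheap}\}\bigr),
\end{equation*}
where \(\gamma=(a_1,\ldots,a_k)\) ranges over the self-avoiding paths in \(\Gamma\) which start at \(a_1\), and a set of edges is called cheap if all of its edges are.

We claim that the term of \(J(v)\) indexed by \((w,w')\) is at most \(\Phi(w')\). Condition on the set of present agents, and assume that it contains \(v\), \(w\) and \(w'\). Put \(H\coloneqq G-v\), \(a_1\coloneqq w'\) and \(W\coloneqq\{w\}\). If \(w'\) is pivotal in \(H\) and \(w\) is not, then~\eqref{eq: monotone} gives
\begin{equation*}
    f(H-w)=f(H)\neq f(H-w')=f(H-w-w').
\end{equation*}
So \(w'\) is also pivotal in \(H-W\), and Proposition~\ref{prop: expansion} applies. For each \(\gamma\), the market \(H_\gamma\) is obtained from \(G\) by removing \(v\) and one of its neighbours. With probability at least \(\Delta^{-2}\), and independently of \(\cN(\gamma,c)\), these two agents are each other's first choice. If this happens and \(\cN(\gamma,c)\) holds, then \(N_{a_k,c}\) holds by Lemma~\ref{lem: elementary}(iii), since at most one of the two agents is adjacent to \(a_k\). Averaging over the set of present agents proves the claim.

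Similarly, we have \(\min(p_v,1-p_v)I(v)\leq\Phi(v)\). To see this, condition on the presence of all agents other than \(v\), and apply Proposition~\ref{prop: expansion} with \(H\coloneqq G+v\), \(a_1\coloneqq v\) and \(W\coloneqq\emptyset\). For each \(\gamma\), we have \(G=H_\gamma\) with probability at least \(\min(p_v,1-p_v)\), independently of the costs. In this case \(\cN(\gamma,c)\) implies \(N_{a_k,c}\).

A given agent occurs as \(a_1\) in at most \(\Delta(\Delta-1)+1\leq\Delta^2\) of these bounds, and in each of them \(|v|\leq|a_k|+k\). At most \(\Delta^k\) paths with \(k\) vertices end at a neighbour of \(o\). Using Lemma~\ref{lem: counting}, we obtain
\begin{equation*}
\begin{split}
    S&\leq\kappa\Delta^2\sum_{k\geq1}\Delta^k(2\theta^2)^{k-1}e^{\lambda(k+1)}\\
    &\qquad+\kappa\Delta^{9/2}\sum_{k\geq1}\bigl(2\theta\sqrt{3\Delta}\bigr)^{k-1}\Bigl(\frac{e^\lambda}{1-\theta}\Bigr)^k\sum_{|a|\geq2}\,\sum_{c\sim a}e^{\lambda|a|}\,\PP(N_{a,c}).
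\end{split}
\end{equation*}
Here \(2\theta^2\Delta=1/50\), \(2\theta\sqrt{3\Delta}<0.35\) and \(e^\lambda/(1-\theta)<1.2\). Hence the first sum over \(k\) is at most \(2\Delta\), and the second is at most \(3\). By Proposition~\ref{prop: few},
\begin{equation*}
    \sum_{|a|\geq2}\,\sum_{c\sim a}e^{\lambda|a|}\,\PP(N_{a,c})\leq\bigl(\Delta^2e^{5\kappa+10}+\Delta^5e^\lambda\bigr)R\leq2\Delta^2e^{5\kappa+10}R.
\end{equation*}
Since \(\kappa=10\sqrt\Delta\), these bounds give
\begin{equation}\label{eq: S and R}
    S\leq60\,\Delta^7e^{5\kappa+10}(1+R)=\frac\Lambda4(1+R).
\end{equation}

Inserting~\eqref{eq: S and R} into Proposition~\ref{prop: conservation}, we find that
\begin{equation*}
    R\leq2\Delta+\lambda R+\frac{1+R}4\leq2\Delta+\frac14+\frac R2.
\end{equation*}
The sum \(R\) is finite, because \(\Gamma\) is finite. Hence \(1+R\leq5\Delta\), and~\eqref{eq: S and R} gives \(S\leq2\Delta\Lambda\).
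\end{proof}

\section{Boundary conditions and covariance}\label{sec: boundary}

We first treat the question of whether a given agent is matched.

\begin{lemma}\label{lem: status}
Let \(G\) be the random market on a bipartite graph of maximum degree at most \(\Delta\), let \(o\) be an agent, and let \(r\geq2\). With probability at least \(1-5\Delta^2\Lambda^2e^{-r/(2\Lambda)}\), the value \(f(K)\) is the same for all markets \(K\) which agree with \(G\) up to distance \(r\) from \(o\).
\end{lemma}

\begin{proof}
Write \(B_r=B_r(o)\), and let \(\partial\) be the set of agents at distance exactly \(r\) from \(o\). Take a market \(K\) as in the lemma and a stable matching of \(K\), and let \(A\subseteq\partial\) be the set of agents in \(B_r\) who are matched outside \(B_r\). The restriction of the matching to \(B_r-A\) is stable, so \(f(K)=f(B_r-A)\). All agents in \(\partial\) are on the same side. Hence, by~\eqref{eq: monotone}, \(f(K)\) lies between \(f(B_r)\) and \(f(B_{r-1})\), and it suffices to bound the probability that these two values differ.

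Let \(m(p)\) be the expectation of \(f\) for the random market on the ball of radius \(r\), when the agents in \(\partial\) have participation probability \(p\) and all others are present. By~\eqref{eq: monotone}, the probability in question equals \(|m(1)-m(0)|\). By Russo's formula and Proposition~\ref{prop: main},
\begin{equation*}
    |m'(p)|=\sum_{v\in\partial}I(v)\leq\min\Bigl(\Delta^r,\ \frac{2\Delta\Lambda e^{-r/\Lambda}}{\min(p,1-p)}\Bigr).
\end{equation*}
We use the first bound when \(\min(p,1-p)\leq(2\Delta)^{-r}\), and the second otherwise. This gives
\begin{equation*}
    |m(1)-m(0)|\leq2^{1-r}+4\Delta\Lambda\,r\log(2\Delta)\,e^{-r/\Lambda}\leq5\Delta^2\Lambda^2e^{-r/(2\Lambda)},
\end{equation*}
where we used that \(\log(2\Delta)\leq\Delta\) and \(re^{-r/(2\Lambda)}\leq\Lambda\).
\end{proof}

To pass to stable partners, let \(e=oc\) be an edge of a market \(K\). Let \(K^e\) be obtained by deleting \(e\), together with the edges which \(o\) ranks below \(e\) and the edges which \(c\) ranks below \(e\). A matching \(M\ni e\) is stable in \(K\) if and only if \(M\smallsetminus\{e\}\) is stable in \(K^e\). Therefore
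\begin{equation}\label{eq: stable pair}
    c\text{ appears in }\cS_o(K)\quad\Longleftrightarrow\quad o\in U(K^e)\text{ and }c\in U(K^e).
\end{equation}
If \(G\) is a random market and we condition on which edges \(o\) and \(c\) rank below \(e\), then \(G^e\) is a random market on a subgraph of \(\Gamma\).

\begin{proof}[Proof of Theorem~\ref{thm: decay}]
The bound~\eqref{eq: decay} is trivial for \(r\leq2\), so let \(r\geq3\). Suppose that \(K\) agrees with \(G\) up to distance \(r\) from \(o\). Then, for each edge \(e=oc\), the market \(K^e\) agrees with \(G^e\) up to distance \(r-1\) from \(o\), and also up to distance \(r-1\) from \(c\). We apply Lemma~\ref{lem: status} to \(G^e\) at both of these agents. By~\eqref{eq: stable pair} and a union bound, the probability that \(o\) is not \(r\)-determined is at most
\begin{equation*}
    2\Delta\cdot5\Delta^2\Lambda^2e^{-(r-1)/(2\Lambda)}\leq20\,\Delta^3\Lambda^2e^{-r/(2\Lambda)}.
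\end{equation*}
Together with~\eqref{eq: Lambda and xi}, this proves~\eqref{eq: decay}.

For~\eqref{eq: covariance}, let \(F_i'\) be obtained from \(F_i\) by replacing \(\cS_a(G)\) by \(\cS_a(B_r(a))\) for each \(a\in P_i\). Here we extend \(F_i\) by zero to tuples of lists on which it is not defined. The variables \(F_1'\) and \(F_2'\) depend on the orders of disjoint sets of agents, so they are independent. By~\eqref{eq: decay}, we have \(\PP(F_i\neq F_i')\leq|P_i|\,\xi e^{-r/\xi}\). The claim now follows from the identity
\begin{equation*}
    \Cov(F_1,F_2)=\Cov(F_1-F_1',F_2)+\Cov(F_1',F_2-F_2').\qedhere
\end{equation*}
\end{proof}

\section{The influence of single agents}\label{sec: influence}

\begin{proof}[Proof of Theorem~\ref{thm: influence}]
The agents within distance \(2\) of \(o\) contribute at most \(2\Delta^2\) to each of the two sums. Let \(v\) be any other agent. If a change in the order or the presence of \(v\) alters \(\cS_o(G)\), then by~\eqref{eq: stable pair} there are an edge \(e=oc\) of \(G\) and an agent \(o'\in\{o,c\}\) such that the change alters \(\one[o'\in U(G^e)]\).

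There are at most \(2\Delta\) choices of \(e\) and \(o'\). Fix one of them, and condition on \(c\) being present and on which edges \(o\) and \(c\) rank below \(e\). Then \(G^e\) is a random market on a subgraph of \(\Gamma\), and only the connected component of \(o'\) in this subgraph is relevant. We apply Proposition~\ref{prop: main} to this component, with \(o'\) in the role of \(o\). The agents \(v\) under consideration are at distance at least \(2\) from \(o'\). By~\eqref{eq: flux}, resampling the order of \(v\) alters the indicator with probability at most \(J(v)\). Changing the presence of \(v\) alters it with probability \(I(v)\). Hence each of the sums in~\eqref{eq: influence lists} and~\eqref{eq: influence entry} is at most \(2\Delta^2+2\Delta\cdot2\Delta\Lambda\), which is less than \(\xi\) by~\eqref{eq: Lambda and xi}.
\end{proof}

\section{The regular tree}\label{sec: tree}

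On a tree, Lemma~\ref{lem: available} becomes a closed recursion, of the same kind as the one used for sparse random markets in~\cite{AH}.

\begin{proof}[Proof of Theorem~\ref{thm: tree}]
Root the tree at \(o\). For \(v\neq o\), let \(A(v)\) be the indicator that the edge between \(v\) and its parent is available to the parent. By Lemma~\ref{lem: available}(i), \(A(v)=1\) if and only if \(v\) ranks its parent above each child \(u\) with \(A(u)=1\). Let \(q_j\) be the probability that \(A(v)=1\) when the subtree of \(v\) has depth \(j\). Then \(q_0=1\) and \(q_{j+1}=\psi(q_j)\), where
\begin{equation*}
    \psi(x)\coloneqq\int_0^1(1-tx)^{\Delta-1}\,dt=\frac{1-(1-x)^\Delta}{\Delta x}.
\end{equation*}
We have \(\psi'<0\) on \([0,1]\), and \(\psi\) has a unique fixed point \(q\in(0,1)\). From \(\Delta q^2=1-(1-q)^\Delta\) we get \(q\leq\Delta^{-1/2}\), and then
\begin{equation*}
    q\geq\psi(\Delta^{-1/2})\geq\bigl(1-e^{-\sqrt\Delta}\bigr)\Delta^{-1/2}.
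\end{equation*}
These bounds imply that \(q\geq3/(4\sqrt\Delta)\) and \((1-q)^{\Delta-1}\leq3e^{-\sqrt\Delta}\). Differentiating \(x\psi(x)\) at \(x=q\), we find that \(\mu\coloneqq|\psi'(q)|\) satisfies
\begin{equation}\label{eq: multiplier}
    0<1-\mu=\frac{(1-q)^{\Delta-1}}q\leq4\sqrt\Delta\,e^{-\sqrt\Delta}.
\end{equation}

The agent \(o\) is unmatched in \(G_r\) with probability \((1-q_{r-1})^\Delta\). Since \(G_{r+1}\) can be taken to agree with \(G_r\) up to distance \(r\) from \(o\), we have
\begin{equation}\label{eq: tree lower}
    \PP\bigl(o\text{ is not \(r\)-determined in }G_r\bigr)\geq\bigl|(1-q_r)^\Delta-(1-q_{r-1})^\Delta\bigr|.
\end{equation}
By Theorem~\ref{thm: decay}, the right-hand side tends to zero. As \(q\) lies between \(q_{r-1}\) and \(q_r\), it follows that \(q_r\to q\), and hence that \(|q_{r+1}-q_r|/|q_r-q_{r-1}|\to\mu\). So the \(r\)th root of the right-hand side of~\eqref{eq: tree lower} tends to \(\mu\), and~\eqref{eq: multiplier} gives~\eqref{eq: tree decay}.

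We turn to~\eqref{eq: tree influence}. Let \(c\) be the first choice of \(o\). The list \(\cS_o(G_r)\) contains \(c\) if and only if \(A(c)=1\). Call a child \(u\) of \(v\) \emph{decisive} if changing the value of \(A(u)\) changes that of \(A(v)\). If the subtrees of the children of \(v\) have depth \(i\), then by Russo's formula the expected number of decisive children of \(v\) is \(|\psi'(q_i)|\). Further, resampling the order of \(v\) changes \(A(v)\) with probability at least \(q_i/\Delta\). Indeed, if \(\ell\geq1\) children \(u\) have \(A(u)=1\), then the conditional probability of a change is \(2\ell/(\ell+1)^2\geq1/\Delta\).

Now let \(v\) lie \(j\) generations below \(c\). Resampling the order of \(v\) changes \(A(c)\) if it changes \(A(v)\) and every agent after \(c\) on the path from \(c\) to \(v\) is decisive. These \(j+1\) events depend on the orders of disjoint sets of agents, and are therefore independent. For fixed \(j\), the contribution of this generation to the sum in~\eqref{eq: tree influence} thus has lower limit at least \(\mu^jq/\Delta\) as \(r\to\infty\). Summing over \(j\geq0\) and using~\eqref{eq: multiplier}, we obtain the lower bound
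\begin{equation*}
    \frac q{\Delta(1-\mu)}\geq\frac{3e^{\sqrt\Delta}}{16\Delta^2}\geq\frac{e^{\sqrt\Delta}}{6\Delta^2}.\qedhere
\end{equation*}
\end{proof}

\end{document}
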